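\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{Global stability of weakly singular shock profiles\\ for the regularized Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the regularized Burgers (rB) equation, the scalar model for the non-dispersive Hamiltonian regularization of the shallow water equations. It replaces each entropy shock by a continuous traveling profile whose slope is infinite at one point. We prove that this profile is orbitally stable in $H^1$, and that it attracts in $H^1$ every dissipative solution which starts from an $H^1$ perturbation of it. No smallness, symmetry or monotonicity is required. The limiting profile is centered at the shock of the inviscid Burgers solution with the same initial datum. The main ingredient is a functional of energy--Casimir type. It is not conserved even by smooth solutions, but along monotone entire solutions its rate of decrease is an explicit sum of squares.
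\end{abstract}

\section{Introduction}

The shocks of the inviscid Burgers equation
\begin{equation*}
u_t+uu_x=0
\end{equation*}
are usually regularized by viscosity, possibly combined with dispersion. A basic test for a regularization is whether its shock profiles attract the other solutions. For viscosity this goes back to Il'in and Oleinik \cite{IO}; see also Freist\"uhler and Serre \cite{FS}. For the KdV--Burgers equation, large perturbations were treated recently in \cite{BBHY,CEKS}. In these works the viscous term supplies a coercive dissipation.

In 2018, Clamond and Dutykh \cite{CD} introduced a regularization of the Saint-Venant system which is Hamiltonian and has neither viscosity nor linear dispersion. Pu, Pego, Dutykh and Clamond \cite{PPDC} found that it associates with every classical shock a \emph{weakly singular shock profile}. This is a continuous monotone traveling wave with infinite slope at a single point, where it loses energy at the same rate as the classical shock. In the introduction of \cite{PPDC} they asked whether such profiles are stable. Profiles of the same kind occur in a related non-Hamiltonian model, studied numerically in \cite{AM}.

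The scalar model of this mechanism is the regularized Burgers (rB) equation of Guelmame, Junca, Clamond and Pego \cite{GJCP},
\begin{equation}\label{rB}
u_t+uu_x=\ell^2\big(u_{txx}+2u_xu_{xx}+uu_{xxx}\big),\qquad \ell>0 .
\end{equation}
Up to scaling it is also the case $\gamma=3$ of Dai's rod equation \cite{Dai}. It differs from the Camassa--Holm (CH) equation \cite{CH} in the coefficient of $uu_x$. Unlike the CH equation it is Galilean invariant, and it is not known to be integrable. In \cite{GJCP} it was shown that smooth solutions break, that global dissipative solutions exist, and that each entropy shock has a weakly singular profile. The limit $\ell\to0$ was studied by Guelmame \cite{G} and by Guelmame and Houamed \cite{GH}, and the formation of the first singularity by Kim, Kwon and Shim \cite{KKS}. For the CH equation, stability is known for peakons \cite{CS,EM,Mol} and, among conservative solutions, for cuspons \cite{Cusp}. Those waves keep their energy, and the proofs rest on conserved quantities. To our knowledge no stability result, linear or nonlinear, has been available for weakly singular shock profiles.

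Here we settle the stability question for the rB equation, for shocks of any strength and perturbations of any size (Theorem \ref{main}). The profile is orbitally stable in $H^1$. Every dissipative solution which starts at finite $H^1$ distance from it converges in $H^1$ to the translate centered at the shock of the inviscid Burgers solution. The question for the regularized Saint-Venant system itself is not treated.

There are two difficulties. The first is that energy flows in from infinity at a constant rate and is lost only where the solution breaks. No lower bound for this loss is given in advance, so even boundedness of the solution has to be proved. We use the fact that the square root of the Jacobian of the flow solves a linear oscillator equation, whose potential is the nonlocal pressure. Hence a characteristic which survives for a long time has met little pressure and is almost straight (Lemma \ref{genuine}). Such curves play the role of the genuine characteristics of Dafermos \cite{D77}. We combine them with an energy cut along a characteristic, as in Leger \cite{Leger}, and with a weighted energy estimate as in \cite{MM,EM}. Following the scheme of Martel and Merle \cite{MM}, applied to peakons by Molinet \cite{Mol}, this reduces the theorem to a rigidity property of monotone solutions defined for all times.

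The second difficulty is this rigidity property. Take $\ell=1$ and end states $\pm1$. The momentum $m=u-u_{xx}$ satisfies $m_t+um_x+2u_x(m-u)=0$. Because of the last term, there is no counterpart of the Casimir $\int\sqrt m\,dx$, which is used for smooth CH waves \cite{LP}. We nevertheless follow Arnold's prescription \cite{Arnold}, and choose $\Phi$ so that $\Phi'(m)=u$ on the profile. As in the argument of Constantin and Strauss \cite{CS}, we cut the line at the singular point and complete squares on each side. This leads to the identity
\begin{equation*}
\frac{d}{dt}\int_\R\Big(\frac{u^2+u_x^2+1}{2}-\Phi(m)\Big)dx
=-\int_\R|u_x|\big(u-\Phi'(m)\big)^2dx-\sum_{\pm}\Big(\zeta_\pm-\frac1{\sqrt3}\Big)^2 ,
\end{equation*}
where $\zeta_\pm$ are the one-sided limits of $u_x^2/(2\sqrt{|m|})$ at the singular point (Lemma \ref{identity}). The function $\Phi$ is defined only for $|m|\ge1$. We therefore also need a sign property: $m>1$ to the left of the singular point and $m<-1$ to its right. It is not assumed of the data; we show that it holds automatically for the limiting solutions.

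The plan of the paper is the following. Section 2 introduces the profile and the dissipative solutions, and collects the facts about characteristics. In Section 3 we state the stability theorem and prove it through a series of lemmas. Section 4 is an appendix containing three technical proofs.

\medskip
\noindent\emph{Notation.} We write $q=u_x$, $q_+=\max(q,0)$, and $\|\cdot\|$ for the norm of $L^2(\R)$. A dot denotes the time derivative along a curve. The positive constants $c$ and $C$ may change from line to line.

\section{Preliminaries}

Let $u_->u_+$ be the limits at $-\infty$ and $+\infty$, and put $\bar u=(u_-+u_+)/2$ and $d=(u_--u_+)/2$. The substitution $u=\bar u+d\,v(dt/\ell,(x-\bar ut)/\ell)$ reduces the problem to $\ell=1$ and $u_\mp=\pm1$, which we assume from now on. Inverting $1-\partial_x^2$, we write \eqref{rB} as
\begin{equation}\label{eq}
u_t+\Big(\frac{u^2}{2}+P\Big)_x=0,\qquad P=\frac14\,e^{-|\cdot|}*q^2 .
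\end{equation}
Then
\begin{equation}\label{Pbasic}
P-P_{xx}=\tfrac12q^2,\qquad |P_x|\le P\le\tfrac14\|q\|^2,\qquad \|P\|_{L^1}=\tfrac12\|q\|^2 .
\end{equation}
The equation is invariant under $u(t,x)\mapsto-u(t,-x)$. Statements about the two sides of a shock will be proved for the left side only.

The shock profile $\varphi$ of \cite{GJCP} is the odd, continuous, strictly decreasing function with
\begin{equation}\label{profile}
\varphi'^2=\frac{(1-|\varphi|)^2(2+|\varphi|)}{3|\varphi|}\quad(x\ne0),\qquad \varphi(\mp\infty)=\pm1 .
\end{equation}
It behaves like $-(3/2)^{1/3}\sgn(x)|x|^{2/3}$ at the origin and approaches its limits like $e^{-|x|}$. For $x<0$, \eqref{profile} gives $\varphi\varphi''+\frac12\varphi'^2=\frac12(\varphi^2-1)$. Since $\varphi\varphi'$ is continuous, the pressure of $\varphi$ is $(1-\varphi^2)/2$. So $\varphi$ is a stationary solution of \eqref{eq}. We set $\cX=\varphi+H^1(\R)$, with the $H^1$ distance.

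\begin{definition}
Let $I$ be an interval. A continuous function $u$ on $I\times\R$ is a dissipative solution on $I$ if $u-\varphi\in L^\infty_{loc}(I;H^1(\R))$, equation \eqref{eq} holds in the sense of distributions, and $u_x$ is bounded from above on $I'\times\R$ for each compact interval $I'$ in the interior of $I$.
\end{definition}

By continuity, these bounds hold at every time. For each $u_0\in\cX$, a dissipative solution on $[0,\infty)$ with $u(0)=u_0$ and $u_x\le C/t$ is constructed in \cite[Section 5]{GJCP}, by the method of \cite{BC}. Uniqueness is left open there. We use neither the construction nor uniqueness.

A \emph{characteristic} is a solution of $\dot y=u(t,y)$. By the upper bound on $u_x$, characteristics starting at an interior time are unique forward in time, and the flow map is nondecreasing, Lipschitz and onto. The next lemma is of the type proved in \cite{D11,Jam} for the Hunter--Saxton and CH equations. Its proof is given in Appendix A.1.

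\begin{lemma}\label{lagr}
Let $u$ be a dissipative solution and $s$ an interior time. Every characteristic satisfies $\ddot y=-P_x(t,y)$. Let $y(t,\xi)$, $t\ge s$, be the characteristic with $y(s,\xi)=\xi$. Let $a(t,\xi)$ solve
\begin{equation}\label{osc}
\ddot a=-\tfrac12P(t,y)\,a
\end{equation}
with $a(s)=1$ and $\dot a(s)=\frac12q(s,\xi)$, and let $\tau(\xi)\le\infty$ be its first zero. Then, for each $t\ge s$ and almost every $\xi$,
\begin{equation}\label{jac}
y_\xi=a^2\,\mathbf 1_{\{t<\tau\}},\qquad\text{and}\qquad q(t,y)=2\dot a/a\quad\text{if }t<\tau .
\end{equation}
\end{lemma}

We call the label $\xi$ \emph{alive} at time $t$ if $t<\tau(\xi)$. By \eqref{jac}, the alive labels are mapped onto a set of full measure. Along them $a$ is concave and $q=2\dot a/a$ solves $\dot q=-\frac12q^2-P$. Since $q^2dx=4\dot a^2d\xi$, it follows that
\begin{equation}\label{oleinik}
q(t,x)\le\frac2{t-s},\qquad \|q_+(t)\|\le\|q_+(s)\|\qquad(t>s).
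\end{equation}

The energy densities relative to the two end states, and the associated fluxes, are
\begin{equation*}
\eta_\mp=(u\mp1)^2+q^2,\qquad F_\mp=2(u\mp1)P-\tfrac13(u\mp1)^3 .
\end{equation*}
We put $E(t,z)=\int_{-\infty}^z\eta_-\,dx+\int_z^\infty\eta_+\,dx$. Note that
\begin{equation}\label{Ebasic}
(u(t,z)-1)^2\le\int_{-\infty}^z\eta_-\,dx,\qquad \|u(t)\|_{L^\infty}\le1+\sqrt{E(t,z)},\qquad \partial_zE=-4u .
\end{equation}

\begin{lemma}
Let $s<t$ be interior times, $Y$ a characteristic, and $\psi(t,x)\ge0$ a $C^1$ function which is bounded together with its first derivatives. Then
\begin{equation}\label{weighted}
\Big[\int_{-\infty}^Y\psi\eta_-\,dx\Big]_s^t\le\int_s^t\!\!\int_{-\infty}^Y\big((\psi_t+u\psi_x)\eta_-+\psi_xF_-\big)dx\,dt'-\int_s^t(\psi F_-)(t',Y)\,dt'.
\end{equation}
If $\psi$ and its derivatives decay exponentially as $x\to+\infty$, one may take $Y=+\infty$ and omit the last term. Moreover, for $R>0$,
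\begin{align}
E(t,Y(t))&\le E(s,Y(s))+\int_s^t\Big(4P(t',Y)-\frac23\Big)dt',\label{cut}\\
\max\Big\{\|q(t)\|^2,\ \frac R2\int_s^t\!\!\int_{\{q<-R\}}q^2\,dx\,dt'\Big\}&\le\|q(s)\|^2+\int_s^t\|q\|^3dt' .\label{qest}
\end{align}
\end{lemma}

\begin{proof}
Along an alive label, Lemma \ref{lagr} gives
\begin{equation*}
\frac d{dt}(4\dot a^2)=-2Pqa^2,\qquad \frac d{dt}\big((u-1)^2a^2+4\dot a^2\big)=-a^2\,\partial_xF_- .
\end{equation*}
At time $\tau$ the nonnegative contribution of the label is discarded. We multiply the second identity by $\psi(t,y)$, integrate over $\xi<Y(s)$ and in time, return to the variable $x$, and integrate by parts. This gives \eqref{weighted}. Taking $\psi=1$ and adding the mirror inequality gives \eqref{cut}, because $F_+-F_-=4P-\frac23-2u^2$.

Let $e(\xi)$ be the supremum of $4\dot a^2$ over $[s,\min(t,\tau))$. The first identity and \eqref{Pbasic} bound $\int e\,d\xi$ by the right side of \eqref{qest}. Since $\dot q\le-q^2/2$, an alive label spends a time at most $2/R$ in the set $\{q<-R\}$. This proves \eqref{qest}.
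\end{proof}

We call a characteristic $z$ \emph{genuine} on $[s,T]$ if
\begin{equation}\label{gen}
\int_s^TP(t,z(t))\chi^2\,dt\le2\int_s^T\dot\chi^2\,dt\qquad\text{for all }\chi\in H^1_0(s,T).
\end{equation}

\begin{lemma}\label{genuine}
Let $s<T$ be interior times. The characteristic of a label which is alive at time $T$ is genuine on $[s,T]$. Every $x\in\R$ is the endpoint $z(T)$ of a genuine characteristic. Every genuine characteristic satisfies, for $s<t_0\le t_1<T$,
\begin{equation}\label{straight}
|\dot z(t_1)-\dot z(t_0)|\le\int_{t_0}^{t_1}P(t,z)\,dt\le\frac2{t_0-s}+\frac2{T-t_1},
\end{equation}
and, for $s+1\le t_0\le T-1$,
\begin{equation}\label{escape}
E(t_0,z(t_0))\ge\tfrac23(T-1-t_0)-16 .
\end{equation}
\end{lemma}

\begin{proof}
If $a>0$ on $[s,T]$, then \eqref{osc} gives
\begin{equation*}
\int_s^T\Big(\dot\chi^2-\frac12P\chi^2\Big)dt=\int_s^Ta^2\Big(\frac d{dt}\frac\chi a\Big)^2dt\ge0 .
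\end{equation*}
The endpoints of these characteristics are dense. Since $P$ is bounded and Lipschitz in $x$, \eqref{gen} passes to uniform limits. The Arzel\`a--Ascoli theorem then gives the second assertion. For \eqref{straight}, use $|\ddot z|\le P$ and the piecewise linear $\chi$ which equals $1$ on $[t_0,t_1]$. Finally, \eqref{escape} follows from \eqref{cut} on $[t_0,T-1]$, because $E\ge0$ and the integral of $P$ is at most $4$.
\end{proof}

It remains to define the position of the inviscid shock. For $u_0\in\cX$ let
\begin{equation}\label{HL}
U_0(x)=\int_0^xu_0\,dx',\qquad B(t,x)=\min_{x'\in\R}\Big(U_0(x')+\frac{(x-x')^2}{2t}\Big).
\end{equation}
By the Hopf--Lax formula, $B_x$ is the entropy solution of the Burgers equation with datum $u_0$.

\begin{lemma}\label{burgers}
For large $t$ the function $B(t,\cdot)$ has a unique maximum point $X_B(t)$, and
\begin{equation*}
\big\|B_x(t,\cdot)+\sgn(\cdot-X_B(t))\big\|_{L^\infty}\to0\qquad(t\to\infty).
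\end{equation*}
If $u_0-\varphi\in L^1(\R)$, then $X_B(t)\to\frac12\int_\R(u_0-\varphi)\,dx$.
\end{lemma}

\begin{proof}
The minimizers $x'$ in \eqref{HL} are nondecreasing in $x$, they satisfy $x-x'=tu_0(x')$, and $B_x=u_0(x')$ almost everywhere. Minimality gives $U_0(x'+R)+U_0(x'-R)-2U_0(x')\ge-R^2/t$. For $x'$ in a given bounded set and $R$ large, the left side is below $-1$. So the minimizers leave every bounded set as $t\to\infty$, uniformly in $x$. The first assertion follows, with $X_B$ the point where they change sign.

If $u_0-\varphi\in L^1$, then $U_0(x)=-|x|+c_\pm+o(1)$ as $x\to\pm\infty$, where $c_+-c_-=\int(u_0-\varphi)dx$. At $X_B$ there is a minimizer of each sign, so $B(t,X_B)\ge\mp X_B-t/2+c_\pm+o(1)$. On the other hand $B(t,X_B)\le U_0(X_B\pm t)+t/2$. These inequalities show first that $X_B$ is bounded, and then that $2X_B\to c_+-c_-$.
\end{proof}

\section{Stability of shock profiles}

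Our main result is the following.

\begin{theorem}\label{main}
The profile $\varphi$ is globally asymptotically stable in the following sense.

{\rm(i)} Let $u$ be any dissipative solution on $[0,\infty)$, with datum $u_0\in\cX$. Then
\begin{equation*}
\lim_{t\to\infty}\big\|u(t,\cdot)-\varphi(\cdot-X_B(t))\big\|_{H^1(\R)}=0 .
\end{equation*}
In particular, if $u_0-\varphi\in L^1(\R)$, then $u(t)\to\varphi(\cdot-x_0)$ in $\cX$, where $x_0=\frac12\int_\R(u_0-\varphi)dx$.

{\rm(ii)} For every $\varepsilon>0$ there is $\delta>0$ with the following property. If a dissipative solution on $[0,\infty)$ satisfies $\|u(t_0)-\varphi\|_{H^1}<\delta$ for some $t_0>0$, then
\begin{equation*}
\sup_{t\ge t_0}\ \inf_{z\in\R}\big\|u(t,\cdot)-\varphi(\cdot-z)\big\|_{H^1(\R)}\le\varepsilon .
\end{equation*}
The same holds for $t_0=0$ if $u(t)\to u_0$ in $\cX$ as $t\to0^+$.
\end{theorem}

\begin{remark}
The change of variables at the beginning of Section 2 preserves the Burgers equation. So the theorem holds for all $\ell>0$ and $u_->u_+$, and the asymptotic position $X_B(t)$ does not depend on $\ell$.
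\end{remark}

We first prove estimates which are uniform for data in a compact set $\cK\subset\cX$. Let $\cS(\cK)$ be the set of dissipative solutions which are defined on an open interval containing $[0,\infty)$ and have $u(0)\in\cK$. For $u\in\cS(\cK)$, let $X(t)$ be the characteristic with $X(0)=0$. In Lemmas \ref{bounded} and \ref{local} and their proofs, all constants and thresholds are uniform over $\cS(\cK)$.

\begin{lemma}\label{bounded}
There is $N\ge1$ such that $|u|\le N$ and $P\le N$ on $[0,\infty)\times\R$ for all $u\in\cS(\cK)$. In particular, $\int_x^{x+1}q^2dx'\le C$.
\end{lemma}

\begin{proof}
Since $4P\le E$, \eqref{cut} gives $E(t,X(t))\le Ce^t$. Hence $M(t)=\sup_{[0,t]\times\R}|u|\le Ce^{t/2}$.

Let $t\ge8$ and $x\in\R$. Take genuine characteristics $z_\pm$ on $[0,t+1]$ ending at $x\pm M(t+1)$. Then $z_-(t)\le x\le z_+(t)$ and $|z_\pm(t)-x|\le2M(t+1)$. By \eqref{straight}, $|u(t,z_\pm(t))|\le M(1)+4$. Using $q\le2/t$ between $z_-(t)$ and $z_+(t)$, we get $|u(t,x)|\le M(1)+4+4M(t+1)/t$. Therefore
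\begin{equation*}
M(t)\le M(8)+4+\tfrac12M(t+1)\qquad(t\ge8).
\end{equation*}
As $e^{1/2}<2$, iteration gives $M(t)\le2M(8)+8$.

It follows that $z_+$ stays at bounded distance from $x$ during $[t-1,t]$. So \eqref{straight} and $|P_x|\le P$ give $\int_{t-1}^tP(s,x)ds\le C$, uniformly in $x$. Let $G(s)=\int\operatorname{sech}(x'-x)\,\eta_-(s,x')\,dx'$. Then $4P(s,x)\le G(s)\le8P(s,x)+C$, and \eqref{weighted} yields $G(t)\le G(s)+C$ for $s\in[t-1,t]$. Averaging over $s$ bounds $P(t,x)$. For $t\le8$ we use $4P\le E$.
\end{proof}

Next we show that the solution concentrates around $X(t)$. Let $\rho(x)=\frac14e^{-|x|/2}$ and $\Psi(x)=\int_x^\infty\rho\,dx'$. Then $\rho\le\Psi/2$, and $\Psi\ge1/2$ on $(-\infty,0]$. Since $\rho(x)\le e^{|x-x'|/2}\rho(x')$,
\begin{equation}\label{rhoP}
\int_\R\rho(x-b)P\,dx\le\int_\R\rho(x-b)q^2\,dx\qquad(b\in\R).
\end{equation}
For $K\ge0$ define
\begin{align*}
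\cT(t,K)&=\int_{-\infty}^{X(t)-K}\eta_-\,dx+\int_{X(t)+K}^\infty\eta_+\,dx,\\
\cT_0(K)&=\int_\R\big(\Psi(K+x)\eta_-(0,x)+\Psi(K-x)\eta_+(0,x)\big)dx .
\end{align*}
By compactness, $\cT_0(K)\to0$ as $K\to\infty$, uniformly over $\cK$.

\begin{lemma}\label{local}
For $u\in\cS(\cK)$ and $s,t,K\ge0$,
\begin{align}
|X(t)-X(s)|&\le\tfrac14|t-s|+C,\label{speed}\\
\cT(t,K)&\le Ce^{-K/2}+C\,\cT_0(K+t/4).\label{tail}
\end{align}
In particular, $E(t,X(t))=\cT(t,0)\le C$.
\end{lemma}

\begin{proof}
By \eqref{weighted}, \eqref{rhoP}, Lemma \ref{bounded} and Gronwall's inequality,
\begin{equation}\label{finite}
\int_\R\Psi(x-b)\eta_-(t,x)\,dx\le e^{Ct}\int_\R\Psi(x-b)\eta_-(0,x)\,dx\qquad(b\in\R).
\end{equation}
Since $\Psi(x-h)\le e^{h/2}\Psi(x)$ for $h\ge0$, this proves \eqref{tail} on bounded time intervals. By \eqref{Ebasic} it also shows that, at each fixed time, $u\to\pm1$ as $x\to\mp\infty$ uniformly over $\cS(\cK)$.

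\emph{Step 1: the solution away from $X$.} Fix $\delta\in(0,1)$ and put $\sigma=1/\delta$. Let $z$ be genuine on $[0,T]$ with $z(T)<X(T)$. Then $z<X$ on $[0,T]$ by forward uniqueness. By \eqref{escape} and \eqref{Ebasic}, $z(\sigma)\to-\infty$ uniformly as $T\to\infty$. So $|\dot z(\sigma)-1|\le\delta$ for large $T$, and \eqref{straight} gives
\begin{equation}\label{slope}
\int_\sigma^{T-\sigma}P(t,z)\,dt\le4\delta,\qquad |\dot z-1|\le5\delta\quad\text{on }[\sigma,T-\sigma].
\end{equation}
Now let $x\le X(t)-3N\sigma$ and $T=t+\sigma$. We apply \eqref{slope} to genuine characteristics ending at $x\pm N\sigma<X(T)$. At time $t$ they enclose $x$ and lie within $2N\sigma$ of it. By \eqref{oleinik}, $|u(t,x)-1|\le5\delta+4N\sigma/t$. Hence there is $T_\delta\ge\sigma$ such that \eqref{slope} holds for $T\ge T_\delta$, and
\begin{equation}\label{flat}
|u(t,x)+\sgn(x-X(t))|\le6\delta\qquad\text{for }t\ge T_\delta,\quad |x-X(t)|\ge3N\sigma .
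\end{equation}

\emph{Step 2: proof of \eqref{speed}.} Let $t\ge T_\delta$, $h>0$ and $T=t+h+\sigma$. Let $z_\pm$ be genuine on $[0,T]$ with $z_\pm(T)=X(T)\pm1$, and put $\mu(s)=\int_{z_-(s)}^{z_+(s)}u\,dx$. The implied constants below depend only on $N$. By \eqref{eq}, $\dot\mu=[u^2/2-P]_{z_-}^{z_+}$. Thus \eqref{slope} gives $\mu(t+h)-\mu(t)=O(1+\delta h)$. Moreover,
\begin{equation*}
z_\pm(t+h)=X(t+h)+O(\sigma),\qquad z_\pm(t)=X(t+h)\pm h+O(\sigma+\delta h).
\end{equation*}
So $\mu(t+h)=O(\sigma)$, while \eqref{flat} gives
\begin{equation*}
\mu(t)=2X(t)-z_-(t)-z_+(t)+O(\sigma+\delta h)=2\big(X(t)-X(t+h)\big)+O(\sigma+\delta h).
\end{equation*}
Therefore $|X(t+h)-X(t)|\le C(\sigma+\delta h)$. This is at most $h/4$ if we fix first $\delta$ small and then $h$ large. As $|\dot X|\le N$, \eqref{speed} follows.

\emph{Step 3: proof of \eqref{tail}.} We use \eqref{flat} with $6\delta=1/10$, and write $T=T_\delta$ and $L=3N\sigma$. At times $s\ge T$,
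\begin{equation*}
\big(u-\tfrac12\big)\eta_-+F_-\ge\tfrac13\eta_--\tfrac15P-C(1+q^2)\mathbf 1_{\{x>X(s)-L\}} .
\end{equation*}
For $T\le s\le t$ let $b(s)=X(t)-K-(t-s)/2$. By \eqref{speed}, $X(s)-b(s)\ge K+(t-s)/4-C$. We apply \eqref{weighted} with $\psi=\Psi(x-b(s))$. By \eqref{rhoP} and Lemma \ref{bounded}, the space integral on its right side is
\begin{equation*}
-\int_\R\rho(x-b)\Big(\big(u-\tfrac12\big)\eta_-+F_-\Big)dx\le C\int_{X(s)-L}^\infty\rho(x-b)(1+q^2)\,dx\le Ce^{-K/2-(t-s)/8}.
\end{equation*}
Integration over $[T,t]$ gives
\begin{equation*}
\frac12\int_{-\infty}^{X(t)-K}\eta_-(t,x)\,dx\le Ce^{-K/2}+\int_\R\Psi(x-b(T))\eta_-(T,x)\,dx .
\end{equation*}
Since $b(T)\le-K-t/4+C$, \eqref{finite} bounds the last term by $C\cT_0(K+t/4)$.
\end{proof}

\begin{definition}
A monotone entire pair $(u,X)$ consists of a dissipative solution $u$ on $\R$ which is nonincreasing in $x$, and a characteristic $X$ on $\R$, such that for some $C$
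\begin{equation}\label{entire}
|X(t)-X(s)|\le\tfrac14|t-s|+C,\qquad \cT(t,K)\le Ce^{-K/2}\qquad(s,t\in\R,\ K\ge0).
\end{equation}
\end{definition}

The next two lemmas say that such pairs arise as limits, and that they have exactly one singular point at each time. They are proved in Appendices A.2 and A.3.

\begin{lemma}\label{compact}
Let $u_n\in\cS(\cK)$, with characteristics $X_n$ as above. Assume that either
\begin{itemize}
\item[\rm(a)] $t_n\to\infty$ and $I=\R$; or
\item[\rm(b)] $t_n=0$, $u_n(0)\to\varphi$ in $\cX$, and $I=[0,\infty)$.
\end{itemize}
Put $v_n(t,x)=u_n(t_n+t,X_n(t_n)+x)$ and $Z_n(t)=X_n(t_n+t)-X_n(t_n)$. Then there is a monotone entire pair $(v,Z)$ with $Z(0)=0$ such that, along a subsequence, $v_n\to v$ and $Z_n\to Z$ locally uniformly for $t\in I$, and $\partial_xv_n\to\partial_xv$ in $L^2_{loc}(I;L^2(\R))$.
\end{lemma}

\begin{lemma}\label{structure}
Let $(u,X)$ be a monotone entire pair. For each $\xi\in\R$ there is a unique characteristic $y(\cdot,\xi)$ on $\R$ with $y(t,\xi)-t\to\xi$ as $t\to-\infty$. Along it, \eqref{osc} has a unique solution $a$ with $(a,\dot a)\to(1,0)$ as $t\to-\infty$. They have the following properties.

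{\rm(i)} The first zero $\tau(\xi)$ of $a$ defines a decreasing $C^1$ diffeomorphism of $\R$. The map $y(t,\cdot)$ takes $\{\tau>t\}$ onto $(-\infty,X(t))$, and there $y_\xi=a^2$ and $q=2\dot a/a$.

{\rm(ii)} The function $u(t,\cdot)$ is $C^2$ on $(-\infty,X(t))$, and $m=u-u_{xx}$ satisfies
\begin{equation}\label{w}
m=1+\frac w{a^4},\qquad w(t,\xi)=-4\int_{-\infty}^t(1-u)a^3\dot a\,ds>0,\qquad \tau'(\xi)=-\frac{w}{2\dot a^2}\Big|_{t=\tau(\xi)} .
\end{equation}

{\rm(iii)} For all $t$ and $r=X(t)-x>0$,
\begin{equation}\label{pointwise}
ce^{-r}\le-q\le Cr^{-1/3}e^{-r/8},\qquad 0<m-1\le Cr^{-4/3}e^{-r/8}.
\end{equation}
The mirror statements hold for $x>X(t)$; in particular, $m<-1$ there.
\end{lemma}

We now define the functional. By \eqref{profile}, $\varphi-\varphi''=(2\varphi+\varphi^{-2})/3$ for $x<0$. For $m\ge1$ we therefore define $\theta=\theta(m)\in(0,1]$ and $\Phi(m)$ by
\begin{equation*}
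m=\frac13\Big(2\theta+\frac1{\theta^2}\Big),\qquad \Phi(m)=\frac13\Big(\theta^2+\frac2\theta\Big).
\end{equation*}
The first expression decreases from $\infty$ to $1$ on $(0,1]$, so $\theta$ is well defined. One checks directly that
\begin{equation}\label{Phi}
\Phi'=\theta,\qquad \Phi=2m\theta-\theta^2,\qquad 1\le\Phi\le\min(m,2\sqrt m),\qquad \lim_{m\to\infty}\frac{\Phi(m)}{\sqrt m}=\frac2{\sqrt3}.
\end{equation}
We extend $\theta$ as an odd function and $\Phi$ as an even function to $m\le-1$, and set
\begin{equation*}
\Lambda(u)=\int_\R\Big(\frac{u^2+q^2+1}2-\Phi(m)\Big)dx,\qquad \cD(u)=\int_\R|q|\big(u-\theta(m)\big)^2dx .
\end{equation*}
Here $m$ is the classical expression on the two sides of $X(t)$. For a monotone entire pair, \eqref{pointwise} and \eqref{Phi} bound the integrand of $\Lambda$ by a fixed integrable function of $x-X(t)$. So $\Lambda(u(t))$ is bounded.

\begin{lemma}\label{identity}
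For a monotone entire pair, $\Lambda(u(t))$ is locally absolutely continuous and
\begin{equation}\label{key}
\frac d{dt}\Lambda(u)=-\cD(u)-\Big(\zeta_--\frac1{\sqrt3}\Big)^2-\Big(\zeta_+-\frac1{\sqrt3}\Big)^2,\qquad \zeta_\pm(t)=\lim_{x\to X(t)^\pm}\frac{q^2}{2\sqrt{|m|}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_*=\tau^{-1}$. By Lemma \ref{structure}, the part of $\Lambda$ coming from $x<X(t)$ is
\begin{equation*}
\Lambda_-(t)=\int_{-\infty}^{\xi_*(t)}\lambda\,d\xi,\qquad \lambda=\frac{u^2+1}2\,a^2+2\dot a^2-\Phi(m)a^2 .
\end{equation*}
For $t<\tau$ we have
\begin{equation*}
\frac d{dt}\Big(\frac{u^2+1}2\,a^2+2\dot a^2\Big)=a^2\Big(-(uP)_x+\frac{u^2+1}2\,q\Big).
\end{equation*}
By \eqref{w}, $\dot m=-2q(m-u)$. Hence \eqref{Phi} gives
\begin{equation*}
\frac d{dt}\big(\Phi(m)a^2\big)=a^2q\big(\Phi-2\theta(m-u)\big)=a^2q\big(u^2-(u-\theta)^2\big).
\end{equation*}
Consequently
\begin{equation}\label{bulk}
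\dot\lambda=a^2\Big(-(uP)_x+\frac{1-u^2}2\,q+q(u-\theta)^2\Big),
\end{equation}
and $\int_{-\infty}^{\xi_*}|\dot\lambda|\,d\xi$ is bounded uniformly in $t$.

As $t\to\tau$ we have $ma^4\to w>0$. So $\lambda$ extends continuously to $t=\tau$, with value $2\dot a^2-2\sqrt{w/3}$. Similarly, $\zeta_-$ exists and equals $2\dot a^2/\sqrt w$ at $(t,\xi_*(t))$. By \eqref{w}, the moving endpoint contributes
\begin{equation}\label{boundary}
\xi_*'(t)\,\lambda(t,\xi_*(t))=-\frac{2\dot a^2}w\Big(2\dot a^2-2\sqrt{\frac w3}\Big)=\frac13-\Big(\zeta_--\frac1{\sqrt3}\Big)^2 .
\end{equation}
By Fubini's theorem, $\Lambda_-$ is locally absolutely continuous, and \eqref{bulk}--\eqref{boundary} give
\begin{equation*}
\Lambda_-'=\int_{-\infty}^{X(t)}\Big(-(uP)_x+\frac{1-u^2}2\,q+q(u-\theta)^2\Big)dx+\frac13-\Big(\zeta_--\frac1{\sqrt3}\Big)^2 .
\end{equation*}
We add the mirror identity. The function $uP$ is continuous and vanishes at infinity, so the first term drops out. The second term gives $\frac12\int_1^{-1}(1-u^2)du=-\frac23$, which cancels the two constants $\frac13$. Since $q\le0$, the third term gives $-\cD$.
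\end{proof}

\begin{lemma}\label{rigidity}
If $(u,X)$ is a monotone entire pair, then $X$ is constant and $u(t,x)=\varphi(x-X)$.
\end{lemma}

\begin{proof}
Let $t_k$ be any sequence with $\cD(u(t_k))\to0$, and put $v_k=u(t_k,X(t_k)+\cdot)$ and $m_k=v_k-v_k''$. We claim that, along a subsequence, $v_k\to\varphi$ and $\Lambda(v_k)\to\Lambda(\varphi)$.

By \eqref{pointwise} we may assume that $v_k\to v$ uniformly on $\R$ and in $C^1_{loc}(\R\setminus\{0\})$, with $v'<0$ for $x\ne0$. The lower bound on $|q|$ shows that $\theta(m_k)-v_k\to0$ in $L^2_{loc}$. So we may also assume that $\theta(m_k)\to v$ almost everywhere. On compact subsets of $(-\infty,0)$ the $m_k$ are bounded, and hence $\theta(m_k)$ is bounded below by a positive constant. Thus $v>0$ there, and $m_k\to(2v+v^{-2})/3$ boundedly and almost everywhere. Therefore
\begin{equation*}
v''=\frac v3-\frac1{3v^2}\qquad(x<0).
\end{equation*}
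As $(v,v')\to(1,0)$ at $-\infty$, one integration gives \eqref{profile}. In the same way $v<0$ and \eqref{profile} holds for $x>0$. By continuity $v(0)=0$, so $v=\varphi$. Dominated convergence gives $\Lambda(v_k)\to\Lambda(\varphi)$, and the claim is proved.

Since $\Lambda(u(t))$ is bounded, \eqref{key} gives $\int_\R\cD\,dt<\infty$. So the claim applies to some sequence $t_k\to+\infty$ and to some sequence $t_k\to-\infty$. The nonincreasing function $\Lambda(u(t))$ then has the same limit at both ends, and is constant. Hence $\cD(u(t))=0$ for almost every $t$. The claim, applied to constant sequences, gives $u(t)=\varphi(\cdot-X(t))$ for these $t$, and by continuity for all $t$. Finally $\dot X=u(t,X)=\varphi(0)=0$.
\end{proof}

We can now prove the main result.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
\emph{Step 1: strong convergence.} Consider either case of Lemma \ref{compact}. By Lemma \ref{rigidity}, $v\equiv\varphi$ and $Z\equiv0$. We claim that, along a subsequence,
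\begin{equation}\label{strong}
\|v_n(s_n)-\varphi\|_{H^1}\to0\qquad\text{whenever }s_n\to s\text{ in }I .
\end{equation}
Local uniform convergence and \eqref{tail} give $v_n(s_n)-\varphi\to0$ in $L^2$, and weakly in $H^1$. Along a subsequence, $\|\partial_xv_n(s')\|\to\|\varphi'\|$ for almost every $s'\in I$, and also for $s'=0$ in case (b). We take such an $s'<s$, or $s'=0$ if $s=0$ in case (b). Then \eqref{qest} gives
\begin{equation*}
\limsup_{n\to\infty}\|\partial_xv_n(s_n)\|^2\le\|\varphi'\|^2+C(s-s').
\end{equation*}
Letting $s'\to s$ proves \eqref{strong}. Case (a), with $s_n=0$, now shows that
\begin{equation}\label{uniform}
\lim_{t\to\infty}\ \sup_{u\in\cS(\cK)}\|u(t)-\varphi(\cdot-X(t))\|_{H^1}=0\qquad\text{for every compact }\cK\subset\cX .
\end{equation}

\emph{Step 2: proof of} (ii). Suppose that the assertion for $t_0>0$ fails. After a shift in time there are $u_n$ with $u_n(0)\to\varphi$, and times $s_n\ge0$ at which $u_n$ has distance more than $\varepsilon$ from the translates of $\varphi$. These solutions belong to $\cS(\cK)$ for the compact set $\cK=\{u_n(0):n\ge1\}\cup\{\varphi\}$. By \eqref{uniform}, the $s_n$ are bounded. Then \eqref{strong} in case (b) gives a contradiction. The assertion for $t_0=0$ follows by letting $t_0\to0^+$.

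\emph{Step 3: proof of} (i). We apply \eqref{uniform} and Lemma \ref{bounded} to $u(1+\cdot)$. This gives a characteristic $X$ on $[1,\infty)$ with $\|u(t)-\varphi(\cdot-X(t))\|_{H^1}\to0$, and a bound $|u|\le N$ for $t\ge1$. By Lemma \ref{burgers} and the continuity of translations, it remains to prove that $X(t)-X_B(t)\to0$.

Let $U(t,x)=U_0(x)-\int_0^t(u^2/2+P)(s,x)\,ds$, so that $U_x=u$. Along any $C^1$ curve $z$,
\begin{equation}\label{action}
\frac d{dt}U(t,z)=\frac{\dot z^2}2-\frac{(u-\dot z)^2}2-P .
\end{equation}
Straight lines give $U\le B$. Lines of slope $\pm1$ and dominated convergence show that $(B-U)(t_0,x)\to0$ as $x\to\mp\infty$, for each fixed $t_0$.

Fix a large $\sigma$ and put $t_0=1+\sigma$. Let $z_\pm$ be genuine on $[1,t+\sigma]$ and end at $X(t+\sigma)\pm3N\sigma$. The points $x_\pm=z_\pm(t)$ satisfy $\sigma\le\pm(x_\pm-X(t))\le5N\sigma$. By \eqref{escape}, $|z_\pm(t_0)|\to\infty$ as $t\to\infty$. Formula \eqref{HL} implies $B(t,x_\pm)\le B(t_0,z_\pm(t_0))+\frac12\int_{t_0}^t\dot z_\pm^2\,ds$. Together with \eqref{action} and \eqref{straight}, this gives, as $t\to\infty$,
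\begin{equation}\label{BU}
0\le(B-U)(t,x_\pm)\le(B-U)(t_0,z_\pm(t_0))+\int_{t_0}^tP(s,z_\pm)\,ds\le o(1)+\frac4\sigma .
\end{equation}
Let $k(x)=|x-x_-|-|x-x_+|$. Lemma \ref{burgers} and the convergence of $u$ to the odd profile give
\begin{align*}
B(t,x_+)-B(t,x_-)&=k(X_B(t))+o(1),\\
U(t,x_+)-U(t,x_-)&=k(X(t))+O(e^{-\sigma})+o(1).
\end{align*}
By \eqref{BU}, $|k(X_B)-k(X)|\le C/\sigma+o(1)$. The function $k$ is nondecreasing and has slope $2$ on $[X-\sigma,X+\sigma]$. Hence $\limsup_{t\to\infty}|X_B-X|\le C/\sigma$. Letting $\sigma\to\infty$ finishes the proof. \hfill$\square$

\section{Appendix}

This section contains the proofs of Lemmas \ref{lagr}, \ref{compact} and \ref{structure}.

\medskip
\noindent\textbf{A.1. Proof of Lemma \ref{lagr}.}
Let $y$ be a characteristic. As in \cite{D11}, we integrate \eqref{eq} over the strip $y(t)<x<y(t)+h$:
\begin{equation*}
\Big[\frac1h\int_y^{y+h}u\,dx\Big]_{t_1}^{t_2}=-\int_{t_1}^{t_2}\Big(\frac{(u(t,y+h)-u(t,y))^2}{2h}+\frac{P(t,y+h)-P(t,y)}h\Big)dt .
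\end{equation*}
The first quotient is at most $\frac12\int_y^{y+h}q^2dx$, which tends to zero boundedly as $h\to0$. Hence $\ddot y=-P_x(t,y)$, and
\begin{equation*}
y(t,\xi)=\xi+(t-s)u(s,\xi)-\int_s^t(t-t')P_x(t',y(t',\xi))\,dt' .
\end{equation*}
The functions $u$ and $P_x$ are absolutely continuous in $x$, and $y$ is monotone and Lipschitz in $\xi$. So the chain rule applies, with products taken to be zero where $y_\xi=0$. Define
\begin{equation*}
J(t,\xi)=1+(t-s)q(s,\xi)+\int_s^t(t-t')\big(\tfrac12q^2-P\big)(t',y)\,y_\xi\,dt' .
\end{equation*}
By Fubini's theorem, for each $t$ we have $J=y_\xi$ and $\dot J=\partial_\xi[u(t,y)]=q(t,y)y_\xi$ for almost every $\xi$. Thus, for almost every $\xi$, the function $J(\cdot,\xi)$ is nonnegative, belongs to $W^{2,1}_{loc}$, and satisfies
\begin{equation*}
\dot J=qJ,\qquad \ddot J=\big(\tfrac12q^2-P\big)J\qquad\text{for almost every }t .
\end{equation*}
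While $J>0$, its square root solves \eqref{osc} with the stated initial values, so $J=a^2$. Since $q$ is bounded from above, $J$ remains zero after its first zero. This proves \eqref{jac}. \hfill$\square$

\medskip
\noindent\textbf{A.2. Proof of Lemma \ref{compact}.}
Write $q_n=\partial_xv_n$, and let $P_n$ be the pressure of $v_n$. By Lemmas \ref{bounded} and \ref{local} and equation \eqref{eq}, $v_n$ and $P_n$ are bounded, and $q_n$ and $\partial_tv_n$ are bounded in $L^\infty_tL^2_x$. So $v_n\to v$ and $Z_n\to Z$ locally uniformly along a subsequence, and $q_n(t)\rightharpoonup v_x(t)$ in $L^2$ for every $t\in I$. The curve $Z$ is a characteristic of $v$.

The limit $v$ is nonincreasing in $x$, by the first part of \eqref{oleinik} in case (a) and by the second part in case (b). The pair $(v,Z)$ satisfies \eqref{entire} on $I$. Indeed, the last term of \eqref{tail} tends to zero in case (a). In case (b) it tends to the corresponding quantity for $\varphi$, which is $O(e^{-K/2})$.

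The main point is that $q_n(t)\to v_x(t)$ locally in measure, for each $t$ in the interior of $I$. Fix such a $t$ and $\gamma\in(0,1)$. Choose $R$ so that $\{x:q_n(t,x)<-R\}$ has measure at most $\gamma$ for all $n$. We use Lemma \ref{lagr} for $v_n$ from a time $s=t-D$, and denote the corresponding objects by $y_n$ and $a_n$. Let $g\le0$ be bounded and continuous. Both $D>0$ and $g$ will be chosen below. Let $b_n$ solve the same equation \eqref{osc} as $a_n$, with $b_n(s)=1$ and $\dot b_n(s)=g(\xi)/2$. With $f_n=q_n(s)-g$, the constancy of the Wronskian gives
\begin{equation}\label{wronski}
\frac d{dt}\frac{b_n}{a_n}=-\frac{f_n}{2a_n^2},\qquad \frac{2\dot a_n}{a_n}-\frac{2\dot b_n}{b_n}=\frac{f_n}{a_nb_n}.
\end{equation}

Let $A_n$ be the set of labels alive at time $t$, and put
\begin{equation*}
\alpha=\frac1{1+RD},\qquad \beta=\frac{\gamma\alpha^2}{2(1+D)},\qquad \kappa_n(\xi)=\frac{2\dot b_n(t,\xi)}{\max(b_n(t,\xi),\alpha/2)} .
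\end{equation*}
Suppose that $\xi\in A_n$ and $q_n(t,y_n)\ge-R$. Concavity gives $1\le a_n(t)(1+RD/2)$, so $a_n\ge\alpha$ on $[s,t]$. If also $|f_n(\xi)|\le\beta$, then \eqref{wronski} gives $b_n\ge a_n/2$ and
\begin{equation}\label{approx}
|q_n(t,y_n(t,\xi))-\kappa_n(\xi)|\le\gamma .
\end{equation}
On $A_n$ we also have $a_n\le1+D|f_n|$, by concavity and $g\le0$. Hence the image at time $t$ of $A_n\cap\{|f_n|>\beta\}$ has measure at most
\begin{equation}\label{bad}
(\beta^{-1}+D)^2\int_{A_n}f_n^2\,d\xi\le C_{R,\gamma}(1+D)^6\int_{A_n}f_n^2\,d\xi .
\end{equation}

We can make \eqref{bad} smaller than $\gamma$ for all large $n$. In case (b), take $s=0$ and $g$ close to $\varphi'$ in $L^2$. In case (a), take $g=0$. By \eqref{escape} with $t_0=s+1$, \eqref{Ebasic} and Lemma \ref{local}, every $\xi\in A_n$ satisfies $|\xi-Z_n(s)|\ge cD-C$. So \eqref{tail} gives $\limsup_n\int_{A_n}f_n^2d\xi\le Ce^{-cD/2}$, and it suffices to take $D$ large.

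Since $v$ is nonincreasing, its forward characteristics $y$ are unique. Thus $y_n\to y$ locally uniformly. As $|\partial_xP_n|\le N$, the functions $\kappa_n$ are bounded and locally equicontinuous. The generalized inverses $\xi_n$ of $y_n(t,\cdot)$ converge outside a countable set. Hence every subsequence of $\kappa_n\circ\xi_n$ has a further subsequence which converges almost everywhere. By \eqref{approx}, for large $n$, $q_n(t)$ differs from $\kappa_n\circ\xi_n$ by at most $\gamma$ outside a set of measure $2\gamma$. As $\gamma$ is arbitrary, the sequence $q_n(t)$ is precompact for convergence in measure on each bounded interval. Its only possible limit is the weak limit $v_x(t)$.

By \eqref{qest} and \eqref{oleinik}, the functions $q_n^2$ are uniformly integrable on compact subsets of $I\times\R$. Vitali's theorem and \eqref{tail} give $q_n\to v_x$ in $L^2_{loc}(I;L^2(\R))$. We may therefore pass to the limit in \eqref{eq}, and $v$ is a dissipative solution on $I$. In case (b) we set $v=\varphi$ and $Z=0$ for $t<0$. The extension is continuous at $t=0$, so it solves \eqref{eq} on $\R^2$. In both cases $(v,Z)$ is a monotone entire pair. \hfill$\square$

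\medskip
\noindent\textbf{A.3. Proof of Lemma \ref{structure}.}
We work on the left of $X$ and write $r=X(t)-x\ge0$. Monotonicity gives $|u|\le1$. From \eqref{entire} and \eqref{Ebasic} we obtain
\begin{equation}\label{Pbounds}
1-u\le Ce^{-r/4},\qquad ce^{-r}\le P\le Ce^{-r/4}.
\end{equation}
For the lower bound, note that $u$ drops by at least $1$ across an interval of fixed length centered at $X(t)$. This bounds the integral of $q^2$ over that interval from below.

Along a characteristic $z$ we write $r(t)=X(t)-z(t)$. We have $u\ge3/4$ for large $r$. Together with \eqref{entire} and a continuity argument, this shows that there is $C_1$ such that, for all large $K_0$,
\begin{equation}\label{back}
r(t)\ge K_0\quad\Longrightarrow\quad r(s)\ge r(t)+\tfrac12(t-s)-C_1\quad\text{for all }s\le t .
\end{equation}
Enlarging $K_0$, we have in this situation
\begin{equation}\label{small}
\int_{-\infty}^t(1+t-s)P(s,z(s))\,ds\le Ce^{-r(t)/4}\le1 .
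\end{equation}
The solution of \eqref{osc} with limit $(1,0)$ is then the unique bounded solution on $(-\infty,t]$ of
\begin{equation}\label{volterra}
a(t')=1-\frac12\int_{-\infty}^{t'}(t'-s)P(s,z(s))a(s)\,ds ,
\end{equation}
and it satisfies
\begin{equation}\label{far}
\tfrac12\le a\le1\ \text{ on }(-\infty,t],\qquad 0<-\dot a(t)\le Ce^{-r(t)/4}\qquad\text{if }r(t)\ge K_0 .
\end{equation}

\emph{Step 1: almost every point comes from $-\infty$.} Fix $t$ and apply Lemma \ref{lagr} from the times $t-k$, $k\in\mathbb N$. For almost every $x<X(t)$ there is a unique backward characteristic $z$ through $(t,x)$. Along it, the solution $b(\cdot\,;x)$ of \eqref{osc} with $b(t)=1$ and $\dot b(t)=q(t,x)/2$ is positive on $(-\infty,t]$. Being also concave, $b$ is nonincreasing, and $|\dot b|$ is nondecreasing. By \eqref{escape} and \eqref{Ebasic}, $r(s)\ge c(t-s)-C$. Changing variables by \eqref{jac}, we get for large $k$
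\begin{equation*}
\int_{-\infty}^{X(t)}4\dot b(t-k;x)^2\,dx\le\cT(t-k,ck-C)\le Ce^{-ck/2}.
\end{equation*}
So $\sum_k|\dot b(t-k;x)|<\infty$ for almost every $x$. Then $b(-\infty)$ is finite, and $b/b(-\infty)$ is the solution $a$ of \eqref{volterra}. By \eqref{Pbounds}, $z(s)-s$ has a finite limit as $s\to-\infty$.

Thus almost every $x<X(t)$ lies on a characteristic of the kind described in the lemma, with $a>0$ up to time $t$ and $q=2\dot a/a$. By \eqref{far}, $|q|\le Ce^{-r/4}$ for $r\ge K_0$. Integrating $\dot q\le-P$ over $[t-1,t]$, and then integrating in $x$, we also find
\begin{equation}\label{lower}
-q\ge ce^{-r},\qquad 1-u\ge ce^{-r}.
\end{equation}

\emph{Step 2: the flow from $-\infty$.} By Step 1, the Lipschitz constant of $u(s,\cdot)$ near $x=s+\xi$ decays exponentially as $s\to-\infty$. So the equation
\begin{equation*}
y(t,\xi)=t+\xi+\int_{-\infty}^t\big(u(s,y(s,\xi))-1\big)ds
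\end{equation*}
has a unique solution for very negative $t$, by contraction. Its difference quotients in $\xi$ tend to $1$ as $t\to-\infty$, locally uniformly in $\xi$. We continue it forward in time. It stays in $\{x\le X(t)\}$ by forward uniqueness.

By \eqref{volterra}, $a$ and $\dot a$ are continuous in $(t,\xi)$. We apply Lemma \ref{lagr} from a very negative time $s$, identify the initial slope by Step 1, and let $s\to-\infty$. For each $t$ this gives
\begin{equation*}
y_\xi=a^2\mathbf 1_{\{t<\tau\}},\qquad \partial_\xi[u(t,y)]=2a\dot a\,\mathbf 1_{\{t<\tau\}}
\end{equation*}
almost everywhere. The zeros of $a$ are simple, so the right sides are continuous and the identities hold everywhere.

Let $t_e(\xi)$ be the first time at which $r=K_0$. It is finite by \eqref{back}. The same inequality shows that $0\le r\le K_0+C_1$ for $t\ge t_e$. There $P\ge c$, so Sturm's comparison theorem gives $t_e<\tau\le t_e+C$. It follows that
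\begin{equation}\label{life}
0\le a\le1,\qquad 0<-\dot a\le C,\qquad |y-t-\xi|\le C\qquad(t\le\tau).
\end{equation}
In particular $X(\tau)-\tau-\xi$ is bounded. By \eqref{entire}, $\tau\to\mp\infty$ as $\xi\to\pm\infty$.

\emph{Step 3: the momentum.} The coefficient $P(t,y(t,\xi))$ is $C^1$ in $\xi$, with derivative $P_xy_\xi$ bounded by $P$. So \eqref{volterra} can be differentiated in $\xi$. The functions $a_\xi$ and $\dot a_\xi$ are continuous and vanish at $t=-\infty$. Put $W=2(\dot aa_\xi-a\dot a_\xi)$. For $t<\tau$,
\begin{equation*}
\dot W=P_xa^4,\qquad q_x=a^{-2}\partial_\xi(2\dot a/a)=-W/a^4 .
\end{equation*}
Therefore $w=(m-1)a^4=(u-1)a^4+W$ satisfies $\dot w=-4(1-u)a^3\dot a$ and $w(-\infty)=0$. It is positive by \eqref{lower} and \eqref{life}. At $t=\tau$ we have $w=2\dot aa_\xi$, and the implicit function theorem gives $\tau'=-a_\xi/\dot a=-w/(2\dot a^2)<0$.

So $\tau$ is a decreasing diffeomorphism of $\R$. The map $y(t,\cdot)$ takes the half-line $\{\tau>t\}$ diffeomorphically onto an open half-line contained in $(-\infty,X(t))$. By Step 1 this image has full measure in $(-\infty,X(t))$, so the two coincide. This proves (i) and (ii).

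\emph{Step 4: proof of \eqref{pointwise}.} The lower bounds have been proved. If $r\ge K_0$, then \eqref{w}, \eqref{back} and \eqref{Pbounds} give $w\le Ce^{-r/4}$. The upper bounds then follow from \eqref{far}.

Let $r\le K_0$, so that $t_e\le t<\tau$. On $[t_e-1,t_e]$ we have $r\le K_0+2$ and $a\ge1/2$. Hence \eqref{lower} gives $-\dot a\ge c$ and $1-u\ge c$ on that interval. Both $w$ and $-\dot a$ increase with time, and $w\le2$ by \eqref{w}. Thus $c\le w\le2$ and $c\le-\dot a\le C$ on $[t_e,\tau]$. Since $a=2\dot a/q$, this gives
\begin{equation*}
cq^4\le m-1\le Cq^4 .
\end{equation*}
Now $-q_x=m-u\ge cq^4$, that is, $\partial_r|q|^{-3}\ge3c$. Integrating from $r=0$ gives $|q|\le Cr^{-1/3}$, and then $m-1\le Cr^{-4/3}$. \hfill$\square$

\end{document}
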